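\documentclass[11pt,letterpaper]{amsart}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rd}{\RR^d}
\newcommand{\zd}{\ZZ^d}
\newcommand{\czd}{\CC[\zd]}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\boldsymbol{\omega}}
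\newcommand{\Su}{\mathbb{S}_{\bu}}
\newcommand{\nf}{\mathcal{N}_f}
\newcommand{\fn}{f_{\langle N\rangle}}
\newcommand{\fh}{\widehat{f}}
\newcommand{\fnh}{\widehat{f}_{\langle N\rangle}}
\newcommand{\lnf}{\mathsf{L}_N f}
\newcommand{\dnf}{\mathsf{D}_N f}
\newcommand{\df}{\mathsf{D}_f}
\newcommand{\rf}{\mathsf{R}_f}
\newcommand{\rfd}{\mathsf{R}_{f,\Delta}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\av}{\mathsf{A}}
\newcommand{\mahler}{\mathsf{m}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Decimation limits via Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a nonzero complex Laurent polynomial in $d$ variables, and multiply together its $N^d$ rotates by $N$th roots of unity. Arzhakova, Lind, Schmidt, and Verbitskiy showed that the logarithmic sizes of the coefficients of these products, once renormalized, have concave hulls that converge uniformly on the Newton polytope of $f$. The limit is minus the Legendre dual of the Ronkin function. We give a short proof from first principles, in which a one-sided bound on Riemann sums and compactness replace Mahler's inequality and the rescaling argument. The proof applies to arbitrary lattices, and answers their question about lattices that converge to a subgroup of infinite index.
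\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\czd$ be the ring of complex Laurent polynomials in $d\ge1$ variables, and let $f(\bx)=\sum_{\bk\in\zd}\fh(\bk)\bx^{\bk}$ be a nonzero element. The convex hull of $\supp f=\{\bk:\fh(\bk)\ne0\}$ is the \emph{Newton polytope} $\nf$. Write $\Omega_N$ for the group of $N$th roots of unity, and multiply vectors coordinatewise. The product
\[
   \fn(\bx):=\prod_{\bo\in\Omega_N^d}f(\bo\bx)
\]
is the $N$th \emph{decimation} of $f$.

These products arise in dynamics. When $f$ has integer coefficients it defines a shift-invariant subgroup of $(\RR/\ZZ)^{\zd}$, and $\fn$ gives a relation satisfied by the coordinates indexed by $N\zd$ \cite{ALSV}. They are also used to count dimer configurations \cite{KOS} and to approximate amoebas \cite{Purbhoo}. The growth of their coefficients is measured as follows.

\begin{definition}
Extend $\fnh$ by zero to $\rd$, and put $\log 0=-\infty$. The $N$th \emph{logarithmic rescaling} of $f$ is
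\[
   \lnf(\br):=N^{-d}\log|\fnh(N^d\br)|\qquad(\br\in\rd).
\]
The $N$th \emph{renormalized decimation} $\dnf$ is the \emph{concave hull} $\ch(\lnf)$, meaning the pointwise infimum of the affine functions $\ell\ge\lnf$.
\end{definition}

For $\bu\in\rd$ give the torus $\Su=\{\bz\in\CC^d:|z_j|=e^{u_j}\text{ for all }j\}$ its rotation-invariant probability measure. The \emph{Ronkin function} of $f$ and its \emph{Legendre dual} are
\[
   \rf(\bu):=\int_{\Su}\log|f|
   \qquad\text{and}\qquad
   \rf^*(\br):=\sup_{\bu\in\rd}\{\ip{\br}{\bu}-\rf(\bu)\}.
\]
Our purpose is to give a simpler proof of the main theorem of Arzhakova, Lind, Schmidt, and Verbitskiy.

\begin{theorem}[{\cite[Thm.~1.2]{ALSV}}]\label{thm:main}
For every nonzero $f\in\czd$, each $\dnf$ is concave and polyhedral on $\nf$, the function $\df:=-\rf^*$ is concave and continuous on $\nf$, and
\[
   \dnf\to\df\quad\text{uniformly on $\nf$ as $N\to\infty$.}
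\]
All of these functions are finite on $\nf$ and equal $-\infty$ elsewhere.
\end{theorem}

The original proof approximates $\rf(\bu)$ by means of the largest term of $\fn$ on $\Su$, with an error that is uniform over all $\bu\in\rd$. For this it uses Mahler's inequality \cite{Mahler} between the coefficients of a polynomial and its Mahler measure. That inequality is too weak when applied to $\fn$ itself, so the exponents are first divided by $N$, following Boyd \cite{Boyd}. The estimate is carried back to $\nf$ by Legendre duality, and the domain of $\rf^*$ is identified using the theory of amoebas \cite{PR}.

Our observation is that no uniformity in $\bu$ is needed. Since $\nf$ is a polytope, finitely many values of $\bu$ determine $\df$ to within $\varepsilon$. On a single torus, $N^{-d}\log|\fn|$ is a Riemann sum for $\log|f|$, and we need only bound it from above, where the zeros of $f$ do no harm. We can therefore dispense with Mahler's inequality, the rescaling, and amoebas. We do not even use that $\rf$ is convex, which instead comes out at the end, along with \cite[Cor.~1.3]{ALSV}.

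\begin{corollary}\label{cor:max}
For every $\bu\in\rd$ we have $\rf(\bu)=\max_{\br\in\nf}\{\df(\br)+\ip{\br}{\bu}\}$. In particular $\rf$ is convex, and the maximum of $\df$ is the logarithmic Mahler measure $\mahler(f)=\rf(\mathbf{0})$.
\end{corollary}

The rescaling is also what confines the original proof to rectangular lattices. Without it, $N\zd$ can be replaced by any sequence of lattices converging to a subgroup $\Delta$ of infinite index. This is Theorem~\ref{thm:lattices}, which answers \cite[Question~9.1]{ALSV}. The case $\Delta=\{\mathbf{0}\}$ is credited in \cite[\S9.1]{ALSV} to unpublished work of Hanfeng Li, which we have not seen.

The individual tools are all familiar. Riemann sums for $\log|f|$ occur in \cite{KOS} and in the counting of periodic points \cite{LSV}. Cutting off the singularity to bound them from above is standard; see for example \cite{Dimitrov,Raimbault}. Purbhoo \cite{Purbhoo} counts the terms of decimations and applies Cauchy's estimate to them. The continuity of concave functions on polytopes is due to Gale, Klee, and Rockafellar \cite{GKR}, and the covering argument is the one used for Dini's theorem. Arzhakova and Verbitskiy \cite{AV} discuss the tropical form of Theorem~\ref{thm:main}. We have not been able to consult their full text, which may contain similar estimates on a fixed torus, and we claim no novelty for those estimates. The point of this note is that they already imply the whole theorem, including uniformity up to the boundary of $\nf$.

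The proof is contained in \S\ref{sec:concave} and \S\ref{sec:proof}, and does not depend on the other sections.

\section{Examples}\label{sec:examples}

The first example shows why only an upper bound on the Riemann sums is available.

\begin{example}\label{exam:square}
Let $d=1$ and $f(x)=(x-1)^2$, so that $\fn(x)=x^{2N}-2x^N+1$. On the unit circle the Riemann sum $N^{-1}\log|\fn(z)|$ is $-\infty$ at $N$ points, and so cannot converge uniformly to $\rf(0)=0$. However, it never exceeds $(\log4)/N$. The graph of $\dnf$ is a tent over $[0,2]$ of height $(\log2)/N$, and $\df=0$ on $[0,2]$.
\end{example}

The second shows that other groups of rotations can give other limits.

\begin{example}\label{exam:partial}
Let $f(x,y)=1+x+y$ and rotate only $x$. Then
\[
   \prod_{\omega\in\Omega_N}f(\omega x,y)=(1+y)^N-(-x)^N.
\]
The largest coefficient has exponential growth rate $\log2$, whereas $\mahler(f)\approx0.323$. We return to this in \S\ref{subsec:lattices}.
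\end{example}

\section{Concave functions on polytopes}\label{sec:concave}

Recall that a finitely generated convex set is cut out by finitely many affine inequalities \cite[Thm.~19.1]{Rockafellar}. Suppose that a function is finite on a nonempty finite set $S$ and is $-\infty$ elsewhere. The region under its concave hull is then the convex hull of finitely many downward vertical rays. So the concave hull is finite, concave, and polyhedral on the convex hull of $S$, and is $-\infty$ outside it.

The only other fact we need is a special case of the theorem in \cite{GKR}.

\begin{lemma}\label{lem:continuous}
Let $\psi$ be the infimum of a nonempty family of affine functions on $\rd$. If $\psi$ is finite at the vertices of a polytope $P$, then it is finite, concave, and continuous on $P$.
\end{lemma}

\begin{proof}
An infimum of affine functions is concave and upper semicontinuous, and on $P$ it is bounded below by its least value $m$ at a vertex. Fix $\br\in P$ and $0<t<1$. If $\br'\in P$ is close enough to $\br$, then $\bs=\br+(\br'-\br)/t$ lies in $P$. Indeed, a defining inequality of $P$ that is strict at $\br$ holds at $\bs$ by proximity, and one that is an equality at $\br$ holds at $\bs$ because it holds at $\br'$. Since $\br'=(1-t)\br+t\bs$, concavity gives $\psi(\br')\ge(1-t)\psi(\br)+tm$. Letting $t\to0$ proves lower semicontinuity at $\br$.
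\end{proof}

\section{Riemann sums and decimation limits}\label{sec:proof}

Here we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:max}. Fix $0\ne f\in\czd$, and choose $B$ so that $\nf$ lies in a translate of $[0,B]^d$. Expanding the product shows that $\supp\fn\subset N^d\nf$, so $\fn$ has at most $(BN^d+1)^d$ terms. Put
\[
   b_N:=N^{-d}\log\bigl[(BN^d+1)^d\bigr],
\]
which tends to $0$. If $\bv$ is a vertex of $\nf$, then $N^d\bv$ is a sum of $N^d$ points of $\nf$ in only one way, and hence
\begin{equation}\label{eqn:vertex}
   \lnf(\bv)=\log|\fh(\bv)|>-\infty\quad\text{for all $N$.}
\end{equation}
By \S\ref{sec:concave}, $\dnf$ is therefore finite, concave, and polyhedral on $\nf$, and is $-\infty$ elsewhere.

We now ask which affine functions dominate $\lnf$.

\begin{proposition}\label{prop:affine}
Let $\ell(\br)=a-\ip{\br}{\bu}$, where $a\in\RR$ and $\bu\in\rd$.
\begin{enumerate}
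\item If $\ell\ge\lnf$, then $a\ge\rf(\bu)-b_N$.
\item If $a>\rf(\bu)$, then $\ell\ge\lnf$ for all sufficiently large $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By definition, $\ell\ge\lnf$ means that $|\fnh(\bk)|e^{\ip{\bk}{\bu}}\le e^{aN^d}$ for all $\bk$. In other words, every term of $\fn$ has modulus at most $e^{aN^d}$ on $\Su$.

(1) Adding up the terms gives $N^{-d}\log|\fn|\le a+b_N$ on $\Su$. By rotation invariance the left side has mean $\rf(\bu)$.

(2) By monotone convergence there is a $\delta>0$ for which the continuous function $\phi=\log(|f|+\delta)$ has mean less than $a$ on $\Su$. Since $\phi$ is uniformly continuous, its Riemann sums over the grids $\Omega_N^d\bz$ converge to this mean uniformly in $\bz\in\Su$. So for all large $N$,
\[
   \frac1{N^d}\log|\fn(\bz)|\le\frac1{N^d}\sum_{\bo\in\Omega_N^d}\phi(\bo\bz)<a
   \quad\text{for every $\bz\in\Su$.}
\]
Thus $|\fn|\le e^{aN^d}$ on $\Su$. Each term of $\fn$ obeys the same bound (Cauchy's estimate), because $\fnh(\bk)$ is the mean of $\bz^{-\bk}\fn(\bz)$ over $\Su$.
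\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal{F}$ be the family of affine functions $a-\ip{\br}{\bu}$ with $a>\rf(\bu)$. Its infimum is $-\rf^*=\df$. If $\ell$ is affine and $\ell\ge\lnf$, then part (1) of the proposition gives $\ell\ge\df-b_N$. Hence
\begin{equation}\label{eqn:lower}
   \dnf\ge\df-b_N\quad\text{on $\rd$,}
\end{equation}
and in particular $\df=-\infty$ off $\nf$.

By part (2), each $\ell\in\mathcal{F}$ satisfies $\ell\ge\dnf\ge\lnf$ for all large $N$. So \eqref{eqn:vertex} shows that $\df$ is finite at the vertices of $\nf$. By Lemma~\ref{lem:continuous} it is finite, concave, and continuous on $\nf$.

Let $\varepsilon>0$. The sets $\{\br\in\nf:\ell(\br)<\df(\br)+\varepsilon\}$ with $\ell\in\mathcal{F}$ form an open cover of $\nf$. Choose a finite subcover, given by $\ell_1,\dots,\ell_q$. Then for all large $N$,
\[
   \df-b_N\le\dnf\le\min\{\ell_1,\dots,\ell_q\}<\df+\varepsilon\quad\text{on $\nf$.}\qedhere
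\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Call the maximum $c$. The definition of $\df$ gives $c\le\rf(\bu)$. If $a>c$, then by uniform convergence $a-\ip{\br}{\bu}$ dominates $\lnf$ for all large $N$. Proposition~\ref{prop:affine}(1) now gives $a\ge\rf(\bu)$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Arbitrary lattices}\label{subsec:lattices}

For a subgroup $\Gamma$ of $\zd$, let $\Omega_\Gamma$ be the compact group of those $\bo\in\mathbb{S}_{\mathbf{0}}$ with $\bo^{\bk}=1$ for all $\bk\in\Gamma$. Using its Haar probability measure, put
\[
   (\av_\Gamma\phi)(\bz):=\int_{\Omega_\Gamma}\phi(\bo\bz)\,d\bo .
\]
This operator fixes the monomial $\bz^{\bk}$ if $\bk\in\Gamma$, and annihilates it otherwise. If $\Lambda$ is a \emph{lattice}, that is, a subgroup of finite index $n$, then following \cite[\S9.1]{ALSV} we put
\[
   f_{\langle\Lambda\rangle}(\bx):=\prod_{\bo\in\Omega_\Lambda}f(\bo\bx)
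   \qquad\text{and}\qquad
   \mathsf{L}_\Lambda f(\br):=\frac1n\log|\fh_{\langle\Lambda\rangle}(n\br)|.
\]
We write $\Lambda_N\to\Delta$ if $\Lambda_N\cap K=\Delta\cap K$ for each finite $K\subset\zd$ and all large $N$. The role of the Ronkin function is now played by
\[
   \rfd(\bu):=\sup_{\bz\in\Su}\,(\av_\Delta\log|f|)(\bz).
\]
It lies between $\rf(\bu)$ and $\max_{\Su}\log|f|$, and equals $\rf(\bu)$ when $\Delta=\{\mathbf{0}\}$.

\begin{theorem}\label{thm:lattices}
Let $0\ne f\in\czd$, and let $\Lambda_N$ be lattices converging to a subgroup $\Delta$ of infinite index in $\zd$. Then $\ch(\mathsf{L}_{\Lambda_N}f)$ converges uniformly on $\nf$ to the continuous concave function $-\rfd^*$.
\end{theorem}

\begin{proof}
Finitely many points that are distinct modulo $\Delta$ are eventually distinct modulo $\Lambda_N$, so the index $n_N$ of $\Lambda_N$ tends to infinity. In \S\ref{sec:proof} replace $\fn$, $N^d$, and $\rf$ by $f_{\langle\Lambda_N\rangle}$, $n_N$, and $\rfd$. Only the two averaging steps in Proposition~\ref{prop:affine} need to be checked.

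(1) Since $\Delta$ is finitely generated, after discarding finitely many $N$ we have $\Delta\subset\Lambda_N$, and so $\Omega_{\Lambda_N}\subset\Omega_\Delta$. Applying $\av_\Delta$ to the inequality $n_N^{-1}\log|f_{\langle\Lambda_N\rangle}|\le a+b_N$ therefore gives $\av_\Delta\log|f|\le a+b_N$ on $\Su$, as required.

(2) Let $a>\rfd(\bu)$. As $\delta$ decreases to $0$, the open sets on which $\av_\Delta\log(|f|+\delta)<a$ increase, and they cover $\Su$ by monotone convergence. By compactness some $\phi=\log(|f|+\delta)$ satisfies $\max_{\Su}\av_\Delta\phi<a$. Now $\av_{\Lambda_N}\phi\to\av_\Delta\phi$ uniformly on $\Su$, since this holds for Laurent polynomials, these are dense in $C(\Su)$, and the operators have norm $1$. Hence $n_N^{-1}\log|f_{\langle\Lambda_N\rangle}|\le\av_{\Lambda_N}\phi<a$ on $\Su$ for all large $N$, and Cauchy's estimate applies as before.
\end{proof}

In Example~\ref{exam:partial} we have $\Lambda_N=N\ZZ\times\ZZ$ and $\Delta=\{0\}\times\ZZ$. Jensen's formula gives $\rfd(u,v)=\max\{u,\log(1+e^v)\}$, whose value at the origin is the growth rate $\log2$ found there.

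\subsection{The rate of convergence}

Theorem~\ref{thm:main} asserts no rate, and compactness provides none. The proof in \cite{ALSV} does provide one, and we can recover it by making the bound on Riemann sums explicit. Like Mahler's inequality, this rests on factoring in one variable.

Let $p(x)=cx^m\prod_i(x-\xi_i)$, with at most $B$ linear factors. For each of them
\[
   \prod_{\omega\in\Omega_N}|\omega-\xi|=|\xi^N-1|\le2\max\{1,|\xi|\}^N,
\]
while by Jensen's formula $\log\max\{1,|\xi|\}$ is the mean of $\log|z-\xi|$ on the unit circle. Hence
\[
   \frac1N\sum_{\omega\in\Omega_N}\log|p(\omega)|\le\int_0^1\log|p(e^{2\pi is})|\,ds+\frac{B\log2}N,
\]
which also holds when $p=0$. Fix $\bz\in\Su$ and apply this to each variable of $\bx\mapsto f(\bx\bz)$ in turn, to get $N^{-d}\log|\fn(\bz)|\le\rf(\bu)+(dB\log2)/N$. By Cauchy's estimate, $\rf(\bu)+(dB\log2)/N-\ip{\br}{\bu}$ dominates $\lnf$ for every $\bu$. Together with \eqref{eqn:lower} this gives
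\[
   -\frac{d\log(BN^d+1)}{N^d}\le\dnf-\df\le\frac{dB\log2}{N}\quad\text{on $\nf$.}
\]
These are essentially the error terms in \cite[\S5]{ALSV}. Example~\ref{exam:square} shows that the order $1/N$ of the upper bound cannot be improved.

\end{document}
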